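\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\catt}{\ensuremath{\mathsf{CaTT}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\word}{word}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\EH}{EH}
\DeclareMathOperator{\eh}{H}
\DeclarePairedDelimiter{\app}{\llbracket}{\rrbracket}
\newcommand{\pad}{\rightsquigarrow}
\newcommand{\val}{\mathrel{\triangleright}}
\newcommand{\point}{\mathbb{P}}
\newcommand{\ehctx}{\mathbb{E}}
\newcommand{\dd}{\mathsf{d}}

\title{\bf Eckmann-Hilton in Polynomial Size:\\ The Cost of Commutativity in Higher Categories}
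\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamin, Markakis, Offord, Sarti and Vicary proved that the composition operations of a weak globular $\omega$-category agree and commute on $n$-cells with fully degenerate boundary. Some of their witnesses are already too large to compute for $n=5$. We construct witnesses of the same types with $O(n^4)$ distinct subterms. To compare two composites we need only one degenerate face, the one along which the cells are glued. We also show that, over one object and any generators of dimension $n$, equivalent $n$-cells are joined by a witness of size polynomial in their own, uniformly in $n$. No such bound holds for the higher coherences of commutativity. The tower that begins with the braiding and the syllepsis has height at most $n-1$, and any witness for stage $n-1$ has at least $2^{n-1}$ distinct subterms.
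\end{abstract}

\section{Introduction}

\subsection{Motivation}

\noindent
An algebraic definition of higher category~\cite{batanin,leinster} turns each homotopical argument into a finite term, which can be inspected and checked by machine. This is useful only when the terms are small enough to be written down. The Eckmann-Hilton argument~\cite{eh} is a natural test, since it makes sense in every dimension and takes a few lines when composition is strict.

For fully weak $\omega$-categories, the argument was carried out in all dimensions and all composition directions by Benjamin, Markakis, Offord, Sarti and Vicary~\cite{beyond}. They prove no bound on the size of their witnesses, but they do measure it, printing each repeated subterm only once. One of their families takes $5{,}340$ characters in dimension $2$, then $67{,}208$ in dimension $3$ and $5{,}339{,}606$ in dimension $4$, and exhausts the available memory in dimension $5$~\cite[Appendix~A]{beyond}.

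We ask how much of this growth is forced by the theory. We show that commutativity has witnesses of size polynomial in the dimension, whereas its full system of higher coherences requires exponential size.

\subsection{Globular \texorpdfstring{$\omega$}{omega}-categories}

\noindent
An $n$-cell $a$ has a source $\partial^-_k a$ and a target $\partial^+_k a$ in each dimension $k<n$, and the composite $a*_kb$ is defined when $\partial_k^+a=\partial_k^-b$. We write $\id^r_y$ for the $r$-fold identity on a cell $y$, with $\id^0_y=y$. The laws of composition hold up to weakly invertible cells, called \emph{equivalences}.

Even when $a$ and $b$ are endomorphisms of $\id^{n-1}_x$ for an object $x$, the composites $a*_kb$ and $a*_lb$ have different boundaries. To compare them, one of the two must first be \emph{padded}, that is, composed with equivalences that correct its boundary. The main theorem of~\cite{beyond} and its first corollary provide, for such $a,b$ and for $k\neq l$, equivalences
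\begin{equation}\label{eq:types}
 \eh^n_{k,l}: a*_kb\to\Theta^n_{k,l}(a*_lb),
 \qquad
 \EH^n_{k,l}: a*_kb\to b*_ka,
\end{equation}
where $\Theta^n_{k,l}$ is a specific padding, called \emph{unbiased}.

\subsection{Results}

\noindent
We measure a term by its number of distinct subterms, counting those in its type and in the types of the operations it uses (Definition~\ref{def:size}). Throughout, $n\geq2$ and all implied constants are absolute.

Our main result, Theorem~\ref{thm:main}, is that both types in~\eqref{eq:types} have inhabitants of size $O(n^4)$, for all $k$ and $l$. We strengthen this in two ways.

First, most of the degeneracy hypothesis can be dropped. Let $k<l<n$, and suppose only that
\[
 \partial^+_la=\partial^-_lb=\id^{l-k}_y
\]
for some $k$-cell $y$. The cell $y$ and the remaining faces of $a$ and $b$ are arbitrary. Then each of $a*_lb$, $a*_kb$ and $b*_ka$ is equivalent to a padding of each of the others, at a cost of $O(n^4)$ subterms (Theorem~\ref{thm:face}). The number $l-k$ of identities cannot be lowered (Proposition~\ref{prop:sharp}).

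Second, the bound remains polynomial for arbitrary composites. Take one object and any generators of dimension $n$, with any boundaries. Two parallel $n$-cells are then equivalent exactly when they use each generator equally often, and in that case there is an equivalence of size polynomial in the sizes of the two cells (Theorem~\ref{thm:coherence}). The polynomial does not depend on $n$.

It is natural to hope that the whole \emph{Eckmann-Hilton sphere}, of which~\cite{beyond} constructs the vertices and edges, can be built in polynomial size. We show that it cannot. Let $\dagger$ exchange $a$ with $b$ and reverse all cells of dimension above $n$. We express the higher coherences of commutativity as a tower
\[
 \beta_0=a*_kb,\qquad \beta_{i+1}:\beta_i\to\beta_i^\dagger,
\]
in which $\beta_1$ is a braiding and $\beta_2$ a syllepsis. Theorem~\ref{thm:lower} says that no tower continues beyond $\beta_{n-1}$, and that every possible $\beta_{n-1}$ has size at least $2^{n-1}$.

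We do not determine the best exponent in the main theorem, which lies between $2$ and $4$. Nor do we construct the cells $\beta_i$ for $i\geq2$: Theorem~\ref{thm:lower} is an obstruction that applies to any construction of them.

\subsection{Type theory}

\noindent
Like~\cite{beyond}, we use the type theory \catt{} of Finster and Mimram~\cite{fm}. Its models are weak $\omega$-categories~\cite{bfm}, so our witnesses can be interpreted in any of these. We do not use the naturality meta-operation of~\cite{naturality}, which~\cite{beyond} identifies as the main source of growth.

Eckmann-Hilton arguments have been studied in several other settings. Batanin treats them by means of higher operads~\cite{bataninEH}. The syllepsis has been constructed in Homotopy Type Theory by Sojakova and Kavvos~\cite{sk}, and in a strictly unital variant of \catt{} by Finster, Reutter, Rice and Vicary~\cite{units}. Cheng and Corner~\cite{cc} recently filled the sphere for $n=3$ in a semi-strict setting, by dividing it into eight octants. Our lower bound says, roughly, that a fully weak witness must visit the corresponding $2^n$ orthants separately. A proof of the homotopy hypothesis for Grothendieck $\infty$-groupoids has also been announced~\cite{openai}; we make no use of it. We know of no earlier polynomial bound for the witnesses~\eqref{eq:types}, and of no earlier lower bound for their higher coherences.

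\subsection{Technical approach}

\noindent
The paddings of~\cite{beyond} have one layer in each dimension, and naturality is used to pass from one such padding to another. We allow layers in any order, never merge them, and compare the results indirectly.

\paragraph{Step 1. Extraction}
A layer on one factor of a composite can be moved to the outside, where it becomes at most $n$ layers. This lets us replace a factor made of coherences by another one, even when the two are not parallel.

\paragraph{Step 2. Adjacent Directions}
One such replacement turns $a*_{k+1}b$ into a padding of $a*_kb$. Since layers are not merged, the costs of successive changes of direction add up.

\paragraph{Step 3. Values}
The resulting padding is long, but it depends only on the types of $a$ and $b$. We can therefore apply it to other arguments and then take it off again. In this way we assign to each $n$-cell a \emph{value}, which is unaffected by padding and determines the cell up to equivalence within its type.

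\medskip\noindent
For the lower bound, we record the directions in which a term separates $a$ from $b$. This sends terms to chains on the boundary of the $n$-dimensional cross-polytope. A Borsuk-Ulam argument forces the chain of $\beta_{n-1}$ to contain half of the facets, and different facets come from different subterms.

\section{CaTT and Previous Work}

\subsection{The Type Theory \texorpdfstring{\catt}{CaTT}}

\noindent
We follow the notation of~\cite[Section~2]{beyond}. A type is $\star$ or $u\to v$, where $u$ and $v$ are \emph{parallel}, meaning that they have the same type. A term, or \emph{cell}, is either a variable or an expression
\[
 \coh(\Delta:u\to v)[\sigma]\ :\ u\app\sigma\to v\app\sigma .
\]
Its \emph{head} is $(\Delta:u\to v)$, taken up to renaming of variables, and its \emph{arguments} are the images under $\sigma$ of all the variables of $\Delta$. A term \emph{contains} itself and whatever its arguments contain. Its \emph{support} consists of the variables it contains and those on which their types depend. It is \emph{full} in a context if its support is that whole context. We write $\partial^\pm t$ for the source and target of $t$, and put $\partial_j^\pm t=t$ for $j\geq\dim t$.

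The context $\Delta$ of a head is a \emph{pasting context}, given by a finite planar rooted tree. A node of height $j$ with $r$ children carries $j$-dimensional variables $v_0,\dots,v_r$, and the variables of its $i$th child have type $v_{i-1}\to v_i$. Linear trees give the \emph{discs}, the smallest being $\point=(x:\star)$. The subcontext $\partial^-_j\Delta$ is obtained by deleting the nodes above height $j$ and keeping only the first variable at each node of height $j$. Keeping the last gives $\partial_j^+\Delta$.

A head of dimension $d$ is valid when $\dim\Delta\leq d$ and the parallel $(d-1)$-cells $u,v$ are full in $\partial^-_{d-1}\Delta$ and $\partial^+_{d-1}\Delta$ respectively. The resulting term is a \emph{composite} if $\dim\Delta=d$ and a \emph{coherence} otherwise. In particular, a $d$-cell contains no cell of dimension above $d$.

The standard composite $\comp_\Delta$ is the top variable if $\Delta$ is a disc. Otherwise it is $\coh(\Delta:\comp_{\partial^-_{d-1}\Delta}\to\comp_{\partial^+_{d-1}\Delta})[\id]$, where $d=\dim\Delta$. Gluing discs in a row along their $k$-boundaries gives the operation $t=t_1*_k\dots*_kt_r$ on cells of dimension above $k$. It satisfies $\partial_k^-t=\partial_k^-t_1$ and $\partial_k^+t=\partial_k^+t_r$, and
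\[
 \partial_j^\pm t=\partial_j^\pm t_1*_k\dots*_k\partial_j^\pm t_r\qquad(j>k).
\]

\subsection{Words and Equivalences}

\begin{definition}
The \emph{word} of a variable is that variable. The word of any other $d$-cell $t$ is the concatenation of the words of its $d$-dimensional arguments, read from left to right in the tree. The \emph{degree} $\deg t$ is the formal sum of the letters of $\word(t)$.
\end{definition}

\noindent
Thus $\word(u\app\sigma)$ is obtained from $\word(u)$ by replacing each letter $v$ with $\word(v\app\sigma)$. We use the following standard description of terms over a pasting context.

\begin{lemma}\label{lem:support}
Let $u$ be a $d$-cell of a pasting context $\Delta$. Its support is a pasting context $\Delta_u\subseteq\Delta$ of dimension at most $d$. The support of $\partial^\pm_ju$ is $\partial_j^\pm\Delta_u$, and $\word(u)$ lists each $d$-dimensional variable of $\Delta_u$ exactly once.
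\end{lemma}
\begin{proof}
The $d$-cells of the free strict $\omega$-category on $\Delta$ are its pasting subcontexts of dimension at most $d$, with boundaries $\partial_j^\pm$. A composite of such cells is their union, and the pieces share no $d$-dimensional variable~\cite{batanin,leinster}. Interpret every head as strict composition. By induction, each term evaluates to its support, and the claims follow. See~\cite[Section~7]{computads} for a detailed treatment of supports.
\end{proof}

Benjamin and Markakis~\cite{invertible} prove that the equivalences of a context are exactly the coherences and the composites whose top-dimensional arguments are equivalences. In our terms, \emph{a cell of positive dimension is an equivalence if and only if its degree is zero}.

\begin{lemma}\label{lem:degree}
The source and target of an equivalence have the same degree.
\end{lemma}
\begin{proof}
Let $\coh(\Delta:u\to v)[\sigma]$ be a $d$-dimensional equivalence. Its $d$-dimensional arguments are equivalences. By induction, the variables at any one node of height $d-1$ therefore have images of equal degree. By Lemma~\ref{lem:support}, both $\deg u\app\sigma$ and $\deg v\app\sigma$ are the sum of these degrees over the nodes of height $d-1$.
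\end{proof}

\subsection{The Size of a Term}

\begin{definition}\label{def:size}
The \emph{parts} of a term $t$ form the smallest set that includes $t$, is closed under taking sources, targets and arguments, and includes $u$, $v$ and the variables of $\Delta$ whenever one of its members has head $(\Delta:u\to v)$. The \emph{size} $|t|$ is the number of parts.
\end{definition}

\noindent
Here variables are regarded as carrying their types, and those in heads may be named in the most economical way. So $|t|$ counts the definitions needed to write out $t$ and its type, with no implicit arguments and with repeated subterms shared.

The \emph{cost} of a construction is the number of parts that it adds to those already built. For $n$-cells $s,t$, constructing $s\sim t$ means constructing equivalences $s\to t$ and $t\to s$. We use three estimates.
\begin{itemize}
\item[(C1)] An iterated identity or a binary or ternary composite, of dimension at most $n+1$, costs $O(n)$. For a composite over $\Delta$, the new parts are the term itself, its boundaries, the variables of $\Delta$ and the terms $\comp_{\partial_j^\pm\Delta}$. Forming an $n$-dimensional composite again, with an $n$-dimensional factor replaced by a parallel cell, adds only one part.
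\item[(C2)] A construction with $N$ parts in all can be transported along a substitution at cost at most $N$, since substitution leaves heads unchanged.
\item[(C3)] Reflexivity and transitivity of $\sim$ cost $O(1)$, once their heads have been built. So does passing from $s\sim t$ to $C(s)\sim C(t)$, where $C(s)$ is an $n$-dimensional composite, already built, with $s$ as one of its arguments.
\end{itemize}
The last step is functorialisation~\cite{thesis}. If $C$ is the composite $c$ over $\Delta$ and $s$ is the image of $v$, extend $\Delta$ by a parallel variable $v'$ and a variable $v\to v'$. Over this pasting context, use the head of type $c\to c\app{v\mapsto v'}$.

\section{Padding and Extraction}

\subsection{Padding}

\begin{definition}
A \emph{layer} of \emph{level} $i$, where $1\leq i<n$, is an operation
\[
 w\mapsto p*_iw*_iq
\]
on the $n$-cells of a given type, where $p$ and $q$ are $(i+1)$-dimensional equivalences. A \emph{padding} is a finite composite of layers, and its \emph{length} is their number. We write $s\pad t$ when we have constructed a padding $F$ together with $F(s)\sim t$.
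\end{definition}

\noindent
The levels may come in any order, and $p,q$ need not be single coherences. The relation $\pad$ is stable under substitution, and has the following properties.
\begin{itemize}
\item[(P1)] Once $F(s)$ has been built, $s\sim s'$ yields $F(s)\sim F(s')$ at a cost linear in the length of $F$. This follows from (C1) and (C3).
\item[(P2)] By (P1), a chain $t_0\pad t_1\pad\dots\pad t_r$ yields $t_0\pad t_r$. The lengths add, and the further cost is linear in $r$ plus the total length.
\item[(P3)] The cells $p,q$ of a layer contain no $n$-dimensional variable. So if $s\pad t$ is constructed with fresh $n$-dimensional variables, the same padding serves whichever cells are substituted for them.
\end{itemize}

The next construction is due to Finster et al.~\cite{units} and Fujii, Hoshino and Maehara~\cite{fhm}. We repeat it in order to count its cost.

\begin{lemma}\label{lem:pad}
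Let $u,v$ be full $n$-cells of a pasting context $\Delta$, and let $1\leq m\leq n$. Suppose that $\partial_j^\pm u=\partial_j^\pm v$ for $j<m$, which is automatic for $m=1$. Then $u\pad v$ by a padding with one layer of each level $m,\dots,n-1$, at cost $O(n^2)$.
\end{lemma}
\begin{proof}
The $0$-boundaries agree by Lemma~\ref{lem:support}. Put $u_m=u$. Given a full $n$-cell $u_j$ whose boundaries agree with those of $v$ below dimension $j$, define
\begin{gather*}
 p_j=\coh(\partial_j^-\Delta:\partial_j^-v\to\partial_j^-u_j)[\id],\qquad
 q_j=\coh(\partial_j^+\Delta:\partial_j^+u_j\to\partial_j^+v)[\id],\\
 u_{j+1}=p_j*_ju_j*_jq_j .
\end{gather*}
By Lemma~\ref{lem:support}, $p_j$ and $q_j$ are valid coherences. The cell $u_{j+1}$ is full, and its boundaries agree with those of $v$ up to dimension $j$. This step costs $O(n)$. Finally $u_n$ and $v$ are parallel and full, so they are joined by a coherence in each direction.
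\end{proof}

We say that $s\pad t$ holds \emph{by pasting} when it is a substitution instance of this lemma. If $u$ and $v$ have size $O(n)$, such a step has length less than $n$ and total cost $O(n^2)$.

Write $1=\id^n_x$. For $k\neq l$, the \emph{unbiased padding} $\Theta^n_{k,l}$ of~\cite{beyond} is the padding that Lemma~\ref{lem:pad} produces for
\[
 \Delta=\point,\qquad u=1*_l1,\qquad v=1*_k1,\qquad m=\min\{k,l\}+1 .
\]
We take $\Theta^n_{k,k}$ to be the empty padding.

\subsection{Extraction}

\noindent
In this subsection, $C(w)$ is a binary or ternary $k$-composite of $n$-cells, of which $w$ is one factor.

\begin{lemma}[Extraction]\label{lem:extract}
Let $F$ be a padding of length $L$, all of whose levels exceed $k$. Then $C(w)\pad C(F(w))$, with length at most $nL$ and cost $O(n^2L)$. The new padding depends only on $F$ and on the types of the factors.
\end{lemma}
\begin{proof}
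By (P2) we may assume that $F$ is one layer, $F(w)=p*_iw*_iq$ with $i>k$. Suppose that $C(w)=s*_kw*_kt$; the other cases differ only by moving or omitting a factor. The $(i+1)$-cells
\[
 p'=\partial_i^-s*_kp*_k\partial_i^-t,\qquad
 q'=\partial_i^+s*_kq*_k\partial_i^+t
\]
have degree zero, and satisfy $\partial^+p'=\partial_i^-C(w)$ and $\partial^-q'=\partial_i^+C(w)$. They therefore form a layer, which is the first step of
\[
 C(w)\pad p'*_i(s*_kw*_kt)*_iq'\pad s*_k(p*_iw*_iq)*_kt .
\]
The second step holds by pasting. Its tree has five leaves, standing for $s,p,w,q,t$. It divides into three branches at height $k$, and the middle branch divides into three at height $i$. The last assertion is (P3).
\end{proof}

\begin{corollary}[Replacement]\label{cor:replace}
Let $P,Q$ be full $n$-cells of a pasting context, with the same boundaries in dimensions at most $k$. Then $C(P\app\sigma)\pad C(Q\app\sigma)$ whenever $C(P\app\sigma)$ is defined, with length $O(n^2)$ and cost $O(n^3)$.
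\end{corollary}
\begin{proof}
Lemma~\ref{lem:pad} with $m=k+1$ gives $F(P\app\sigma)\sim Q\app\sigma$, where $F$ has fewer than $n$ layers, all of level above $k$. Apply Lemma~\ref{lem:extract} and then (C3).
\end{proof}

\section{Construction of Small Eckmann-Hilton Cells}

\subsection{Gluing Along a Degenerate Face}

\noindent
We first compare adjacent directions. The ambient context is arbitrary.

\begin{lemma}\label{lem:adjacent}
Let $l=k+1<n$, and let $a,b$ be $n$-cells with $\partial_l^+a=\partial_l^-b=\id_y$. Then
\[
 a*_lb\pad a*_kb\pad a*_lb
 \qquad\text{and}\qquad
 a*_lb\pad b*_ka\pad a*_lb,
\]
with length $O(n^2)$ and cost $O(n^3)$.
\end{lemma}
\begin{proof}
For an $l$-cell $c:y_-\to y_+$, there is a coherence over the $l$-disc
\[
 g(c):c*_k\id_{y_+}\to\id_{y_-}*_kc .
\]
In the pasting context of two $n$-discs $a,b$ glued along an $l$-dimensional variable $c$, the term
\[
 (a*_k\id_{y_+})*_l\id^{n-l-1}_{g(c)}*_l(\id_{y_-}*_kb)
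\]
is well typed and full. In the pasting context of two $n$-discs $a,b$ glued in dimension $k$, put $f=\partial_l^+a$ and $h=\partial_l^-b$. There the term
\[
 (a*_kh)*_l\id^{n-l}_{f*_kh}*_l(f*_kb)
\]
is well typed and full.

Now substitute the given cells, so that $c$, $f$ and $h$ all become $\id_y$. The two terms become $C(P)$ and $C(Q)$, where
\[
 C(w)=(a*_k\id_y)*_lw*_l(\id_y*_kb),\qquad
 P=\id^{n-l-1}_{g(\id_y)},\qquad
 Q=\id^{n-l}_{\id_y*_k\id_y}.
\]
Both $P$ and $Q$ are instances at $y$ of full $n$-cells of the $k$-disc, with $l$-source and $l$-target $\id*_k\id$. We obtain
\[
 a*_lb\pad C(P)\pad C(Q)\pad a*_kb,
\]
where the outer steps hold by pasting and the middle one by Corollary~\ref{cor:replace}, applied in direction $l$. The hypotheses of all three steps are symmetric, so the chain can also be run backwards. For $b*_ka$, exchange the two factors of every $k$-composite in this proof.
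\end{proof}

\begin{theorem}\label{thm:face}
Let $k<l<n$, and let $a,b$ be $n$-cells of any context such that $\partial_l^+a=\partial_l^-b=\id_y^{l-k}$ for a $k$-cell $y$. If $s$ and $t$ are any two of
\[
 a*_lb,\qquad a*_kb,\qquad b*_ka,
\]
then $s\pad t$, with length $O(n^3)$ and cost $O(n^4)$. The padding depends only on the types of $a$ and $b$.
\end{theorem}
\begin{proof}
For $k\leq j<l$, the cell $\partial^+_{j+1}a=\partial^-_{j+1}b$ is the identity on $\id_y^{j-k}$. So Lemma~\ref{lem:adjacent} applies to the directions $j$ and $j+1$. Chain at most $n$ instances of it by (P2), and use (P3).
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $k<l<n$, and suppose that $a*_kb$ and $a*_lb$ are both defined and that one is equivalent to a padding of the other. Put $c=\partial_l^+a=\partial_l^-b$. Then $\partial_j^-c$ has degree zero for all $k<j\leq l$. In particular, $c$ is not of the form $\id_y^{l-j}$ for a variable $y$ of dimension $j>k$.
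\end{proposition}
\begin{proof}
Consider the effect of a layer of level $i$ on the $j$-source. If $i>j$ it is unchanged. If $i=j$ it is replaced by an equivalent cell. If $i<j$ it is composed with cells that contain no $j$-dimensional variable. In each case its degree is preserved, using Lemma~\ref{lem:degree}. For $k<j\leq l$ we have
\[
 \partial_j^-(a*_lb)=\partial_j^-a,\qquad
 \partial_j^-(a*_kb)=\partial_j^-a*_k\partial_j^-c,
\]
and comparing degrees gives the claim.
\end{proof}

\subsection{Values}

\noindent
Call a context \emph{$n$-degenerate} if it has one variable $x$ of dimension $0$ and all its other variables have dimension $n$. The basic example is
\[
 \ehctx^n=(x:\star,\ a,b:\id_x^{n-1}\to\id_x^{n-1}).
\]
For the rest of this section we work in an $n$-degenerate context.

A cell is \emph{constant} if it is a term of $\point$. This includes every cell of dimension below $n$, and the two equivalences of every layer. All terms of $\point$ are full, so any two parallel constant cells are joined by a coherence. In particular, every $n$-cell is parallel to a constant one.

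A \emph{scalar} is an $n$-cell parallel to $1=\id_x^n$. We write $s\cdot t$ for $s*_{n-1}t$. On scalars, this operation is associative and unital up to single coherences.

\begin{lemma}\label{lem:constant}
Let $t$ be an $n$-cell.
\begin{itemize}
\item[(a)] If $P$ is a constant $n$-cell, then $t\pad t*_iP$ and $t\pad P*_it$ whenever these are defined, with length $O(n^2)$ and cost $O(n^3)$.
\item[(b)] There is a scalar $z$ with $z\pad t$, with length $O(n^3)$ and cost $O(n^4)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We treat $t*_iP$, the other case being symmetric. If $i=0$, then $t\pad t*_01$ by pasting, and Corollary~\ref{cor:replace} replaces $1$ with $P$. If $i\geq1$, let $q=\partial^-_{i+1}P$, which is constant and hence an equivalence. Then
\[
 t\pad\id_{\partial_i^-t}*_it*_iq\pad t*_i\id_q^{n-i-1}\pad t*_iP,
\]
by a single layer, by pasting and by replacement respectively.

(b) Apply Lemma~\ref{lem:pad} in $\point$ to a constant cell parallel to $t$ and to $1$. This gives a padding $G$ of length less than $n$ such that $z=G(t)$ is a scalar. By (P2), it suffices to undo each layer $p*_iw*_iq$ of $G$. Let $\bar p,\bar q$ be coherences over $\point$ in the directions opposite to $p,q$. Then
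\begin{align*}
 p*_iw*_iq
 &\pad \bar p*_i(p*_iw*_iq)*_i\bar q &&\text{by a single layer,}\\
 &\pad \id^{n-i-1}_{\bar p*_ip}*_iw*_i\id^{n-i-1}_{q*_i\bar q}&&\text{by pasting,}\\
 &\pad \id^{n-i}_{\partial_i^-w}*_iw*_i\id^{n-i}_{\partial_i^+w}&&\text{by two replacements over $\point$,}\\
 &\pad w&&\text{by pasting.}
\end{align*}
This has length $O(n^2)$ and cost $O(n^3)$.
\end{proof}

We now compare cells by composing them with $1$ and cancelling afterwards. The device goes back to Kelly's treatment of the unit of a monoidal category~\cite{kelly}.

\begin{lemma}\label{lem:scalars}
The following hold.
\begin{itemize}
\item[(a)] If $s,t$ are parallel $n$-cells and $s*_01\sim t*_01$, then $s\sim t$, at cost $O(n^2)$.
\item[(b)] For scalars $z,z'$ we have $z*_01\sim1*_0z$ and $z\cdot z'\sim z'\cdot z$, at cost $O(n^4)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By pasting and (P3), there is one padding $G$ with $G(w*_01)\sim w$ for all $w$ parallel to $s$. Hence $s\sim G(s*_01)\sim G(t*_01)\sim t$.

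(b) Theorem~\ref{thm:face}, with $k=0$ and $l=n-1$, gives paddings $F,F'$ such that
\[
 F(z\cdot z')\sim z*_0z'\sim F'(z'\cdot z)
\]
for all scalars $z,z'$. Using each of these twice, together with unitors and (P1), we get
\begin{align*}
 (z\cdot z')*_01&\sim F((z\cdot z')\cdot1)\sim F(z\cdot z')\sim z*_0z',\\
 (z'\cdot z)*_01&\sim F'(1\cdot(z'\cdot z))\sim F'(z'\cdot z)\sim z*_0z'.
\end{align*}
The first line, applied to the pair $(1,z)$, gives $z*_01\sim(1\cdot z)*_01\sim1*_0z$. The two lines together with (a) give commutativity.
\end{proof}

\begin{definition}
An $n$-cell $t$ has the scalar $z$ as a \emph{value}, written $t\val z$, when we have constructed
\[
 t*_01\sim o*_0z
\]
for a constant cell $o$ parallel to $t$.
\end{definition}

\noindent
By (C3), the choice of $o$ is immaterial, and both $t$ and $z$ may be replaced by equivalent cells. A constant $n$-cell has value $1$.

\begin{proposition}\label{prop:values}
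Values obey the following rules.
\begin{itemize}
\item[(i)] Every scalar $z$ satisfies $z\val z$, at cost $O(n^4)$.
\item[(ii)] If $s\val z$, and $s\pad t$ with length $L$, then $t\val z$, at cost $O(n^2(L+1))$.
\item[(iii)] If $s\val z$ and $t\val z'$, and $s*_it$ is defined, then $s*_it\val z\cdot z'$, at cost $O(n^4)$.
\item[(iv)] If $s,t$ are parallel and have a common value, then $s\sim t$, at cost $O(n^2)$.
\end{itemize}
\end{proposition}
\begin{proof}
Rules (i) and (iv) follow from parts (b) and (a) of Lemma~\ref{lem:scalars}.

For (ii), let $F(s)\sim t$ and $s*_01\sim o*_0z$. All levels of $F$ are positive, so Lemma~\ref{lem:extract} applies in direction $0$. It gives the same padding $F'$ for $s*_01$ as for $o*_0z$, because their factors have the same types. Therefore
\[
 t*_01\sim F(s)*_01\sim F'(s*_01)\sim F'(o*_0z)\sim F(o)*_0z,
\]
and $F(o)$ is constant.

For (iii), suppose first that $i=n-1$. Then
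\[
 (s\cdot t)*_01\sim(s*_01)\cdot(t*_01)\sim(o*_0z)\cdot(o'*_0z')\sim(o\cdot o')*_0(z\cdot z').
\]
The first step is a coherence over the pasting context of $s\cdot t$. The last is the interchanger, a coherence over a tree with four leaves. If $i<n-1$, there is a coherence
\[
 s*_it\sim(s*_i\id_{\partial^-t})\cdot(\id_{\partial^+s}*_it).
\]
The two identities are constant. By Lemma~\ref{lem:constant}(a) and (ii), the two factors on the right have values $z$ and $z'$, at cost $O(n^4)$. The first case now applies.
\end{proof}

\subsection{The Polynomial Bounds}

\begin{theorem}\label{thm:main}
For all $0\leq p,k,l<n$, each of the types
\[
 a*_kb\to\Theta^n_{k,l}(a*_lb),\qquad
 a*_kb\to b*_ka,\qquad
 \Theta^n_{p,k}(a*_kb)\to\Theta^n_{p,l}(a*_lb)
\]
is inhabited in $\ehctx^n$ by an equivalence of size $O(n^4)$.
\end{theorem}
\begin{proof}
By rules (i) and (iii) of Proposition~\ref{prop:values}, both $a*_kb$ and $a*_lb$ have value $a\cdot b$. An unbiased padding costs $O(n^2)$ and has length less than $n$, so by (ii) the padded composites also have this value. The cell $b*_ka$ has value $b\cdot a$, which is equivalent to $a\cdot b$ by Lemma~\ref{lem:scalars}. Rule (iv) now gives the three equivalences. We have used a bounded number of steps, each of cost $O(n^4)$.
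\end{proof}

Every tree in this construction has boundedly many leaves, so each part has $O(n)$ arguments and the witnesses can be printed with $O(n^5)$ symbols.

In the other direction, let $k\neq l$ and $m=\min\{k,l\}+1$. For $m\leq i<j\leq n$, the $j$-source of the layer of level $i$ in $\Theta^n_{k,l}(a*_lb)$ is a $j$-dimensional $i$-composite. These cells have distinct heads, so any inhabitant of the first type has size at least $\binom{n-m+1}{2}$. Thus the exponent $4$ cannot be lowered below $2$.

\begin{theorem}\label{thm:coherence}
There is a polynomial $R$ with the following property. Let $n\geq2$, and let $s,t$ be parallel $n$-cells of an $n$-degenerate context. Then $s$ and $t$ are equivalent if and only if $\deg s=\deg t$, and in that case there is an equivalence $s\to t$ of size at most $R(|s|+|t|)$.
\end{theorem}
\begin{proof}
Necessity is Lemma~\ref{lem:degree}. For the converse put $N=|s|+|t|$, and note that $n\leq N$. For each $n$-dimensional variable $v$ contained in $s$ or $t$, Lemma~\ref{lem:constant}(b) and rules (i) and (ii) give a scalar $z_v$ with $v\val z_v$.

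Since subterms are shared, degrees may be exponentially large, so we write them in binary. Put $z_{v,0}=z_v$ and $z_{v,e+1}=z_{v,e}\cdot z_{v,e}$. For a degree $\delta$, let $z^\delta$ be the product, in a fixed order, of those $z_{v,e}$ for which the coefficient of $v$ in $\delta$ has $e$th binary digit $1$. The empty product is $1$. The degrees that we need have coefficients at most $N^N$, so these products have polynomially many factors. We obtain
\begin{equation}\label{eq:add}
 z^\delta\cdot z^{\delta'}\sim z^{\delta+\delta'}
\end{equation}
by sorting the factors and bracketing together each carry $z_{v,e}\cdot z_{v,e}$. This takes polynomially many uses of associativity, unitality and Lemma~\ref{lem:scalars}(b).

We now construct $w\val z^{\deg w}$ for each of the at most $N$ distinct $n$-cells $w$ contained in $s$ or $t$, treating each once and after its arguments. Variables have been dealt with, and a coherence of dimension $n$ is constant. So let $w=\coh(\Delta:A)[\sigma]$ be a composite.

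Assign an $n$-cell $B_M$ of $\Delta$ to each node $M$, of height $j$ say. If $M$ is a leaf with variable $v$, put $B_M=\id_v^{n-j}$. Otherwise, combine the cells assigned to its children by binary $j$-composites. These are defined, because the cell of the $i$th child has $j$-source $v_{i-1}$ and $j$-target $v_i$, where $v_0,v_1,\dots$ are the variables of $M$. The cell $B$ assigned to the root is full, so $B\app\sigma\pad w$ by Lemma~\ref{lem:pad}.

The cell $B\app\sigma$ is built by at most $N$ binary composites from constant cells and from the $n$-dimensional arguments of $w$, each used once. Rule (iii), equation~\eqref{eq:add} and rule (ii) therefore give $w\val z^{\deg w}$, at a further cost polynomial in $N$. Finally, if $\deg s=\deg t$ then rule (iv) applies.
\end{proof}

\section{The Size of the Eckmann-Hilton Sphere}

\noindent
In this section we work in $\ehctx^n$. Every cell of dimension above $n$ has degree zero. By Lemma~\ref{lem:degree}, the $n$-source and $n$-target of a cell $t$ of dimension at least $n$ therefore have the same degree, which we call the \emph{weight} $\wt(t)$. We say that $t$ is \emph{binary} if $\wt(t)=a+b$.

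Let $t^\dagger$ be obtained by taking the opposite of $t$ in all dimensions above $n$~\cite{hom,beyond}, and exchanging $a$ with $b$. This is an involution on the terms of $\ehctx^n$, which exchanges the source and target of each cell of dimension above $n$. In a term that is not a variable, it mirrors the subtree above each node of height $n$, leaves the rest of the tree as it is, and applies $\dagger$ to the arguments.

\begin{definition}
A \emph{commutativity tower} of height $h$ is a sequence of terms $\beta_0,\dots,\beta_h$ of $\ehctx^n$, where $\beta_0$ is a binary $n$-cell and $\beta_{i+1}:\beta_i\to\beta_i^\dagger$.
\end{definition}

\noindent
The cells $\beta_{i+1}$ and $\beta_{i+1}^\dagger$ are automatically parallel, and are the two hemispheres of a globular sphere. For $\beta_0=a*_kb$, the cell $\beta_1$ has type $a*_kb\to b*_ka$, so Theorem~\ref{thm:main} provides towers of height $1$. On $(n+1)$-cells of $\ehctx^n$ the opposite is the chosen inverse of~\cite{invertible}, so $\beta_2$ has the type of a syllepsis, $\beta_1(a,b)\to\beta_1(b,a)^{-1}$.

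\subsection{Separation Labels}

\noindent
A term $u$ of a pasting context \emph{meets} a node $M$ if its support includes a variable of $M$. A variable meets $M$ exactly when it lies at or above $M$, and any other term meets $M$ exactly when one of its arguments does. By Lemma~\ref{lem:support},
\begin{equation}\label{eq:meets}
 u\text{ meets }M\iff\partial_j^\pm u\text{ meets }M,
 \qquad\text{if $M$ has height at most $j$.}
\end{equation}

Let $\sigma$ send the variables of a pasting context $\Delta$ to terms of $\ehctx^n$. The variables at or above a node $N$ of height $n$ are connected by sources and targets, so their images have a common weight $\wt(N)$. For a term $u$ of $\Delta$ of dimension at least $n$, Lemma~\ref{lem:support} gives
\begin{equation}\label{eq:weight}
 \wt(u\app\sigma)=\sum_N\wt(N),
\end{equation}
the sum being over the nodes of height $n$ that $u$ meets. In particular, passing to an argument never increases weight.

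The substitution of a binary cell is therefore of one of two kinds. We call $\sigma$ \emph{joined} if one node has weight $a+b$, and \emph{split} if two nodes $N_a,N_b$ have weights $a$ and $b$. In both cases all other nodes of height $n$ are required to have weight zero.

\begin{definition}
The \emph{label} of a split substitution is $(k,\pm)$, where $k<n$ is the height of the highest common ancestor of $N_a$ and $N_b$, and the sign is $+$ when $N_a$ is to the left of $N_b$. A binary $n$-cell \emph{admits} a label if it equals $u\app\sigma$ for some term $u$ and some split $\sigma$ with that label.
\end{definition}

\noindent
For example, $(a*_01)\cdot(1*_0b)$ admits both $(n-1,+)$ and $(0,+)$. Our first aim is to show that no cell admits two opposite labels.

\begin{lemma}\label{lem:order}
Let $u$ be a $j$-cell of a pasting context, and $K$ a node of height $j-1$. The letters of $\word(u)$ that belong to children of $K$ appear in the left-to-right order of those children.
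\end{lemma}
\begin{proof}
We use induction on $u$, the case of a variable being trivial. Let $u=\coh(\Delta':A)[\tau]$. For a node $L$ of $\Delta'$ of height $j-1$, equation~\eqref{eq:meets} shows that either all the variables at or above $L$ have images meeting $K$, or none do. Each $L$ of the first kind contributes a variable of $K$ to $\word(\partial^-u)$. By Lemma~\ref{lem:support} this word has at most one letter from $K$, so there is at most one such $L$. If there is none, there is nothing to prove.

Otherwise, let $v_0,\dots,v_r$ be the variables of $L$, and $f_i:v_{i-1}\to v_i$ those of its children. By Lemma~\ref{lem:support}, each $v_i\app\tau$ contains exactly one variable $x_i$ of $K$. By the same lemma, $x_{i-1}$ equals or precedes $x_i$, and $f_i\app\tau$ meets exactly those children of $K$ that lie between $x_{i-1}$ and $x_i$. The claim follows from the inductive hypothesis for the cells $f_i\app\tau$.
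\end{proof}

\begin{proposition}\label{prop:opposite}
No binary $n$-cell admits both $(k,+)$ and $(k,-)$.
\end{proposition}
\begin{proof}
Let $w=u\app\sigma=u'\app{\sigma'}$ be a binary $n$-cell, where $\sigma$ and $\sigma'$ are split at the same height $k$, and put $j=k+1$. In the tree of $\sigma$, let $M_a,M_b$ be the nodes of height $j$ at or below $N_a,N_b$. They are distinct children of one node. Define $M_a',M_b'$ likewise for $\sigma'$. We must show that the two pairs of nodes are in the same order.

Call a pair of terms $(s,s')$ \emph{matching} if $s\app\sigma=s'\app{\sigma'}$, and \emph{atomic} if moreover one of them is a variable. In a matching pair that is not atomic, the two terms have the same head, and corresponding arguments form matching pairs. An atomic pair is \emph{$a$-marked} if $s$ meets $M_a$ and $s'$ meets $M_a'$. Any other matching pair is $a$-marked if one of its argument pairs is. Pairs of dimension below $j$ are never $a$-marked.

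We claim that a matching pair of dimension above $j$ is $a$-marked if and only if its source is, and likewise for its target. The source and target of an atomic pair are atomic, so in that case the claim follows from~\eqref{eq:meets}. Otherwise, let the pair have head $(\Delta_0:r_-\to r_+)$ and substitutions $\tau,\tau'$. By induction, for each node $L$ of $\Delta_0$ of height $j$, either all the argument pairs at or above $L$ are $a$-marked, or none are. Call $L$ marked in the first case. Induction on a term $r$ of $\Delta_0$ now shows that $(r\app\tau,r\app{\tau'})$ is $a$-marked exactly when $r$ meets a marked node. The terms $r_-$, $r_+$ and $\coh(\Delta_0:r_-\to r_+)[\id]$ each meet every node of height $j$, which proves the claim.

Follow the occurrence of $a$ in $w$ down to an atomic pair $(s,s')$. By~\eqref{eq:weight}, $s$ meets $N_a$ and hence $M_a$, and similarly $s'$ meets $M'_a$. So $(u,u')$ is $a$-marked, and by the claim so is $(\partial_j^-u,\partial_j^-u')$. The same argument, with the evident definition, shows that this pair is $b$-marked.

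Decompose it into its $j$-dimensional atomic pairs $(s_1,s_1'),\dots,(s_e,s_e')$, from left to right, so that
\[
 \word(\partial_j^-u)=\word(s_1)\cdots\word(s_e),\qquad
 \word(\partial_j^-u')=\word(s'_1)\cdots\word(s'_e).
\]
Some $(s_p,s_p')$ is $a$-marked and some $(s_q,s_q')$ is $b$-marked. A variable cannot meet two nodes of the same height, so $p\neq q$. If $p<q$, then Lemma~\ref{lem:order} puts $M_a$ to the left of $M_b$ and $M_a'$ to the left of $M_b'$. If $p>q$, both orders are reversed.
\end{proof}

\subsection{The Chain of a Term}

\noindent
Consider the $\mathbb F_2$-vector space with a basis vector $[S]$ for each set $S$ of labels. Let $\dd[S]=\sum_{\ell\in S}[S\setminus\{\ell\}]$. Let $\ell\wedge[S]$ be $[S\cup\{\ell\}]$ if $\ell\notin S$, and zero otherwise. Then
\begin{equation}\label{eq:cone}
 \dd\dd=0,\qquad \dd(\ell\wedge c)=c+\ell\wedge\dd c .
\end{equation}
Reversing all signs gives an involution $\nu$ that commutes with $\dd$.

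\begin{definition}
For a binary cell $t=\coh(\Delta:A)[\sigma]$, we define vectors $\psi(t)$ and $\phi(t)$ by recursion on the dimension and then on the term. Put
\[
 \psi(t)=\begin{cases}[\varnothing]&\text{if }\dim t=n,\\ \phi(\partial^-t)+\phi(\partial^+t)&\text{if }\dim t>n.\end{cases}
\]
If $\sigma$ is split with label $\ell$, put $\phi(t)=\ell\wedge\psi(t)$. If $\sigma$ is joined at the node $N$, put $\phi(t)=\sum_v\phi(v\app\sigma)$, where $v$ ranges over the variables of dimension $\dim t$ at or above $N$.
\end{definition}

\noindent
If $t$ has dimension $n+i$, every set occurring in $\phi(t)$ has $i+1$ elements.

\begin{lemma}\label{lem:chain}
Every binary cell $t$ has the following properties.
\begin{itemize}
\item[(a)] $\dd\phi(t)=\psi(t)$.
\item[(b)] $\phi(t^\dagger)=\nu\phi(t)$.
\item[(c)] If $S$ occurs in $\phi(t)$, then all the labels in $S$ are admitted by a single binary $n$-cell, reached from $t$ by taking sources, targets and arguments.
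\end{itemize}
\end{lemma}
\begin{proof}
Each part is proved by induction along the recursion.

(a) We have $\dd\psi(t)=0$. This is clear if $\dim t=n$. Otherwise $\dd\psi(t)=\psi(\partial^-t)+\psi(\partial^+t)$, which vanishes because the two cells are parallel. The split case now follows from~\eqref{eq:cone}.

Suppose that $\sigma$ is joined at $N$. If $\dim t=n$, the sum defining $\phi(t)$ has one term, and we are done by induction. Let $\dim t=m>n$. We claim that, for each term $u$ of $\Delta$ meeting $N$,
\[
 \phi(u\app\sigma)=\sum_v\phi(v\app\sigma),
\]
where $v$ ranges over the letters of $\word(u)$ at or above $N$. This is trivial for a variable. For any other $u$, equation~\eqref{eq:weight} shows that an argument of $u\app\sigma$ of dimension at least $n$ has weight $a+b$ if the corresponding argument of $u$ meets $N$, and weight zero otherwise. So the substitution of $u\app\sigma$ is joined, and the claim follows by induction on $u$.

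Apply the claim to the source and target of $A$. By Lemma~\ref{lem:support}, $\psi(t)$ is the sum of $\phi(v_0\app\sigma)+\phi(v_r\app\sigma)$ over the nodes of height $m-1$ at or above $N$, where $v_0$ and $v_r$ are the first and last variables of the node. The sum $\dd\phi(t)=\sum_v\psi(v\app\sigma)$ telescopes to the same expression.

(b) The operation $\dagger$ exchanges the weights $a$ and $b$, and does not move the nodes of height $n$. It therefore reverses the sign of the label of a split substitution, and keeps a joined one joined. The sums in the definition are unaffected by mirroring subtrees or by exchanging source and target.

(c) The joined case is immediate by induction. If $\sigma$ is split and $\dim t=n$, take $t$ itself. Otherwise $S=S'\cup\{\ell\}$, where $\ell$ is the label of $\sigma$ and $S'$ occurs in $\phi(t')$ for $t'=\partial^-t$ or $t'=\partial^+t$. By induction, some binary $n$-cell $w$ reached from $t'$ admits all of $S'$. Weight does not increase along the way, so every cell on the path from $t'$ to $w$ is binary.

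The cell $t'$ has the form $u\app\sigma$. Whenever a binary cell has this form, $u$ is not a variable, because $\sigma$ is split. Its arguments, source and target then have this form too. Hence so does $w$, which means that $w$ admits $\ell$.
\end{proof}

\subsection{The Lower Bound}

\begin{theorem}\label{thm:lower}
A commutativity tower in $\ehctx^n$ has height at most $n-1$. In a tower of height $n-1$, the cell $\beta_{n-1}$ has at least $2^{n-1}$ distinct $n$-cells among its parts. In particular, $|\beta_{n-1}|\geq2^{n-1}$.
\end{theorem}
\begin{proof}
Let $V_i$ be the span of the sets of $i+1$ labels that include no two opposite labels. These spaces form the chain complex of the boundary of the $n$-dimensional cross-polytope. Put $c_i=\phi(\beta_i)$. By Lemma~\ref{lem:chain}(c) and Proposition~\ref{prop:opposite} we have $c_i\in V_i$, and by Lemma~\ref{lem:chain}(a) and (b),
\[
 \dd c_0=[\varnothing],\qquad \dd c_{i+1}=(1+\nu)c_i .
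\]

We follow the homological proof of the Borsuk-Ulam theorem~\cite{walker} to show that
\begin{equation}\label{eq:bu}
 c_i\notin(1+\nu)V_i+\dd V_{i+1}.
\end{equation}
For $i=0$, the map $\dd$ vanishes on the right-hand side but not on $c_0$. Suppose that $c_{i+1}=(1+\nu)e+\dd f$. Applying $\dd$ gives $(1+\nu)(c_i+\dd e)=0$. Since $\nu$ permutes the basis of $V_i$ freely, the kernel of $1+\nu$ on $V_i$ equals its image. This contradicts~\eqref{eq:bu} for $c_i$, and completes the induction.

As $V_n=0$, there can be no $\beta_n$. If the height is $n-1$, then~\eqref{eq:bu} shows that $(1+\nu)c_{n-1}\neq0$, while
\[
 \dd(1+\nu)c_{n-1}=(1+\nu)^2c_{n-2}=0 .
\]
The basis of $V_{n-1}$ consists of the $2^n$ choices of a sign for every $k<n$. Two choices that differ in one sign share a face that belongs to no other, so they have equal coefficients in any cycle. Hence $(1+\nu)c_{n-1}$ is the sum of all $2^n$ choices, and at least $2^{n-1}$ of them occur in $c_{n-1}$.

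By Lemma~\ref{lem:chain}(c), each of these choices is admitted by an $n$-cell among the parts of $\beta_{n-1}$. By Proposition~\ref{prop:opposite}, no $n$-cell admits two different choices.
\end{proof}

The $n$-cells counted here may be arguments that a proof assistant would leave implicit. The theorem therefore bounds the fully elaborated term and its type, rather than the length of a program that generates them.

\end{document}
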